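\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\newcommand{\dfn}[1]{\textbf{#1}}

\title[The noncommutative L\"owner theorem]{A short proof of the
noncommutative L\"owner theorem over operator systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L52, 47A63, 47A56}

\begin{document}

\begin{abstract}
By L\"owner's theorem, the matrix monotone functions on an interval are those
which continue analytically to the upper half plane with nonnegative imaginary
part. Pascoe extended this to free functions over operator systems. We give a
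short proof of his theorem. The continuation is defined one point at a time, by
applying the classical theorem along a rational curve through that point. A
single conjugation by a Blaschke factor shows that the result is independent of
the curve and respects similarities. Neither realization formulas nor the
theory of several complex variables is used.
\end{abstract}

\maketitle

\section{Introduction}

A real function $h$ on an interval is \dfn{matrix monotone} if
$h(A)\leq h(B)$ for all Hermitian matrices $A\leq B$, of any size, whose
eigenvalues lie in that interval. L\"owner found that these are exactly the
functions which continue analytically to the upper half plane $\Pi$ with
nonnegative imaginary part. We use his theorem in its integral form.

\begin{theorem}[L\"owner \cite{Lo}]\label{classical}
Let $h:(-1,1)\to\R$ be matrix monotone, with $|h|\leq C$. There is a positive
measure $\mu$ on $[-1,1]$, of mass at most $C$, such that
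\[
 h(s)=h(0)+\int\frac{s}{1-ys}\,d\mu(y),\qquad -1<s<1.
\]
\end{theorem}

Textbook accounts are \cite[Chapter V]{Bh} and \cite{Si}. The bound on the mass
follows from $2s\,\mu([-1,1])\leq h(s)-h(-s)$ as $s\uparrow1$. For
completeness, a classical proof of Theorem \ref{classical} is recalled in the
appendix.

Many operations on several matrices also preserve order. Two familiar ones are
the Schur complement $X_{11}-X_{12}X_{22}^{-1}X_{21}$ of a positive definite
block matrix and the geometric mean of two positive definite matrices. Theorem
\ref{classical} continues such an operation along suitable curves of matrices.
The difficulty is to show that the continuations along different curves fit
together. We show that this follows directly from invariance under unitary
conjugation, provided that the unitary is allowed to vary along the curve.

\section{The noncommutative setting}

L\"owner's theorem was extended to commuting tuples by Agler, McCarthy and
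Young \cite{AMY}, and to noncommuting tuples by Pascoe and Tully-Doyle
\cite{PTfree} and by P\'alfia \cite{Pal}. The version over operator systems is
due to Pascoe \cite{Pa}, whose definitions we follow. For free functions in
general, see \cite{KV}.

A \dfn{real operator system} $R$ is a real vector space of self-adjoint
elements of a unital $C^*$-algebra, with $1\in R$. Put
\[
 \cM(R)_n=M_n(\C)\otimes_\R R,\qquad \cS(R)_n=\{X\in\cM(R)_n: X=X^*\}.
\]
Thus $\cM(R)_n$ consists of the $n$ by $n$ matrices over $R+iR$, and it inherits
a norm and an order from the matrices over the $C^*$-algebra. We identify
scalars with multiples of the identity, and write $X>0$ if $X\geq\epsilon$ for
some $\epsilon>0$. The \dfn{upper half plane} over $R$ has levels
\[
 \Pi(R)_n=\{X\in\cM(R)_n:\im X>0\},\qquad \im X=\frac{X-X^*}{2i}.
\]
Each is open, with closure $\{\im X\geq0\}$. Omitting the subscript $n$ denotes
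the disjoint union over all sizes.

A \dfn{free domain} is a set $D\subseteq\cM(R)$, with levels
$D_n=D\cap\cM(R)_n$, which is invariant under conjugation by scalar unitary
matrices and which contains $X\oplus Y$ exactly when it contains $X$ and $Y$.
A map $f$ from a subset of $\cM(R_1)$ to $\cM(R_2)$ is a \dfn{free function} if
it preserves sizes and
\[
 f(X\oplus Y)=f(X)\oplus f(Y),\qquad f(V^{-1}XV)=V^{-1}f(X)V
\]
for invertible scalar matrices $V$, whenever the arguments lie in that subset.
A map $f:D\to\cS(R_2)$ on a free domain $D\subseteq\cS(R_1)$ is
\dfn{matrix monotone} if it is free and $f(A)\leq f(B)$ whenever $A\leq B$ in
some $D_n$.

\begin{theorem}[Pascoe \cite{Pa}]\label{main}
Let $R_1,R_2$ be closed real operator systems, and let $D\subseteq\cS(R_1)$ be
a free domain with every $D_n$ convex and open in $\cS(R_1)_n$. Then
$f:D\to\cS(R_2)$ is matrix monotone if and only if it is the restriction of a
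continuous free function
\[
 F:\Pi(R_1)\cup D\to\overline{\Pi(R_2)}.
\]
\end{theorem}

Both operator systems may be infinite dimensional, no regularity of $f$ is
assumed, and continuity is in norm.

The proof in \cite{Pa} rests on the theorem of \cite{AMY}, in the relaxed form
of \cite{Panote}, and obtains the freeness of $F$ from the edge-of-the-wedge
theorem. P\'alfia's approach \cite{Pal,Pallifts} supports a matrix convex
hypograph by linear pencils and represents the function through Schur
complements. The closest earlier work is the ``royal road'' of Pascoe and
Tully-Doyle \cite{PTroyal}, which also starts from Theorem \ref{classical}.
They first prove joint real analyticity, using mollification, a quantitative
wedge-of-the-edge theorem and normal families. They then build a Hilbert space
realization from the coefficients of the power series, and obtain the
continuation from it. In the proof below, both stages are replaced by Lemma
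\ref{key}, a computation with rational functions of one variable.

That lemma is the new step, and the surrounding devices are known. Bounding $f$
on order intervals, and reading estimates off the integral formula on
one-dimensional slices, are as in \cite{PTroyal}. For commuting variables,
\cite{PTregal} tests a function on tuples of M\"obius maps and defines its
continuation slice by slice, with consistency deduced from real analyticity.
The multiplier in Lemma \ref{key} is an elementary Blaschke--Potapov factor
\cite{Po}, the usual tool for moving zeros and poles of matrix functions. Lemma
\ref{regular} and its proof are standard \cite{HKM,KV}.

The proof also says what $F$ is. Fix $P\in D_n$, write a point of $\Pi(R_1)_n$
as $P+A+iB$ with $A,B$ self-adjoint, and take $c>0$ large. Then $F(P+A+iB)$ is
obtained by continuing
\[
 z\longmapsto f\Bigl(P+\frac{c^2+1}{c^2-z^2}\,(A+zB)\Bigr)
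\]
through $\Pi$, from large real $z$ to $z=i$. For the Schur complement this
returns the original formula. For the geometric mean it specifies the
continuation without any choice of square roots of non-Hermitian matrices.

\section{The proof of the main theorem}

Represent $R_2$ on a Hilbert space $\cH$, so that $\cM(R_2)_n$ is a closed
subspace of $B(\cH^n)$.

\medskip\noindent$(\Rightarrow)$
Let $f$ be matrix monotone. If $D$ is empty, take $F=0$. Otherwise, averaging
the conjugates of a point of $D$ by the diagonal sign matrices gives a diagonal
point of $D$. Hence $D_1$, and so every $D_n$, is nonempty.

The function $f$ is locally bounded. Indeed, if $P\in D_n$ and $\delta>0$ is
small, then every $A\in\cS(R_1)_n$ with $\|A-P\|\leq\delta$ lies in $D_n$ and
satisfies $f(P-\delta)\leq f(A)\leq f(P+\delta)$. So, for some $C$,
\begin{equation}\label{ball}
 A\in\cS(R_1)_n,\ \|A-P\|\leq\delta
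 \quad\Longrightarrow\quad A\in D_n,\ \|f(A)\|\leq C.
\end{equation}

A \dfn{test curve} of size $n$ is a rational function
\begin{equation}\label{curve}
 \varphi(z)=P+\sum_{j=1}^N\frac{K_j}{x_j-z},
 \qquad P\in D_n,\quad x_j\in\R,\quad 0\leq K_j\in\cS(R_1)_n.
\end{equation}
A direct sum of test curves is a test curve. We first continue $f$ along a
single curve.

\begin{lemma}\label{continue}
Let $\varphi$ be as in \eqref{curve}, let $\delta,C$ satisfy \eqref{ball}, and
let $r>\max_j|x_j|+\delta^{-1}\sum_j\|K_j\|$. Then $f(\varphi(t))$ is defined
for real $t$ with $|t|>r$, and it extends to an analytic function
$f_\varphi:\C\setminus[-r,r]\to\cM(R_2)_n$ satisfying
\[
 \im f_\varphi(i)\geq0,\qquad \|f_\varphi(i)-f(P)\|\leq 2Cr.
\]
\end{lemma}

By the identity theorem, $f_\varphi(i)$ does not depend on $\delta$, $C$ or $r$.

\begin{proof}
For a Hermitian scalar matrix $T$ with spectrum in $(-1,1)$, put
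\[
 \gamma(T)=I\otimes P+\sum_j T(r+x_jT)^{-1}\otimes K_j.
\]
For scalars, $\gamma(-r/t)=\varphi(t)$ and $\|\gamma(s)-P\|\leq\delta$. Each
function $s/(r+x_js)$ is matrix monotone on $(-1,1)$, because inversion
reverses the order of positive definite matrices. Since $K_j\geq0$, the map
$\gamma$ preserves order.

For $v\in\cH^n$ let $h_v(s)=\langle f(\gamma(s))v,v\rangle$. If $W$ is unitary
and $W^*TW=\diag(s_1,\dots,s_k)$, then $W\otimes I$ conjugates $\gamma(T)$ to
$\gamma(s_1)\oplus\dots\oplus\gamma(s_k)$. Hence $\gamma(T)\in D$ and, as $f$
is free,
\[
 h_v(T)=(I\otimes v)^*f(\gamma(T))(I\otimes v).
\]
So $h_v$ is matrix monotone, and $|h_v|\leq C\|v\|^2$. Theorem \ref{classical}
at $s=-r/t$ gives
\[
 \bigl\langle \bigl(f(\varphi(t))-f(P)\bigr)v,v\bigr\rangle=q_t(v),
 \qquad\text{where}\quad q_z(v)=-\int\frac{r}{z+ry}\,d\mu_v(y).
\]
The function $q_z(v)$ is analytic in $z\notin[-r,r]$, and $\im q_i(v)\geq0$.
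Also $|q_z(v)|\leq Cr\|v\|^2/d(z)$, where $d(z)$ is the distance from $z$ to
$[-r,r]$.

The polarization $\frac14\sum_{k=0}^3 i^kq_z(v+i^kw)$ is sesquilinear in
$(v,w)$ for real $z$, and hence for all $z$ by the identity theorem. On unit
vectors it is bounded by $2Cr/d(z)$. It therefore equals
$\langle G(z)v,w\rangle$ for an analytic operator function $G$ with
$\|G(z)\|\leq2Cr/d(z)$. A bounded linear functional which annihilates
$\cM(R_2)_n$ annihilates $G(z)$ for real $z$, and hence for all $z$. Thus $G$
takes values in $\cM(R_2)_n$. Take $f_\varphi=f(P)+G$.
\end{proof}

Next we compare two curves.

\begin{lemma}\label{key}
Let $\varphi,\psi$ be test curves of size $n$, and let $V\in M_n(\C)$. If
$\varphi(i)V=V\psi(i)$, then $f_\varphi(i)V=Vf_\psi(i)$.
\end{lemma}

\begin{proof}
Let $E$ be the orthogonal projection of $\C^{2n}$ onto the graph
$\{(Vu,u):u\in\C^n\}$, and let $E^\perp=I-E$. The graph is the range of
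$\binom{V}{I}$ and the kernel of $(I,\,-V)$. So, for $n$ by $n$ matrices $X,Y$
over either operator system,
\begin{equation}\label{graph}
 E^\perp(X\oplus Y)E=0\quad\Longleftrightarrow\quad XV-VY=0.
\end{equation}
Let $\chi=\varphi\oplus\psi$, and write $\chi(z)=P+\sum_jK_j/(x_j-z)$. Then
$E^\perp\chi(i)E=0$, and taking adjoints gives $E\chi(-i)E^\perp=0$. Put
\[
 b(z)=\frac{z-i}{z+i},\qquad U(z)=b(z)E+E^\perp.
\]
The matrix $U(t)$ is unitary for real $t$, and $U(\infty)=I$. Consider the
rational function
\[
 \omega=U\chi U^{-1}
 =E\chi E+E^\perp\chi E^\perp+b\,E\chi E^\perp+b^{-1}E^\perp\chi E.
\]
The poles of $b$ at $-i$ and of $b^{-1}$ at $i$ are cancelled by the zeros just
found, so $\omega$ has poles only at the $x_j$. Comparing principal parts and
values at infinity, we get
\[
 \omega(z)=P+\sum_j\frac{U(x_j)K_jU(x_j)^*}{x_j-z}.
\]
Thus $\omega$ is again a test curve. For large real $t$, unitary invariance
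gives $f(\omega(t))=U(t)f(\chi(t))U(t)^{-1}$, and hence
\[
 E^\perp\bigl(f_\varphi(t)\oplus f_\psi(t)\bigr)E=b(t)\,E^\perp f_\omega(t)E.
\]
By Lemma \ref{continue} this identity continues analytically to $t=i$, where
the right side vanishes. Now apply \eqref{graph}.
\end{proof}

The last lemma is used in both directions of the theorem, and does not involve
$f$.

\begin{lemma}\label{regular}
A locally bounded free function $F:\Pi(R_1)\to\cM(R_2)$ is continuous, and is
analytic along complex lines.
\end{lemma}

\begin{proof}
Let $X,Y\in\Pi(R_1)_n$ and $\lambda\in\C$. Conjugating $X\oplus Y$ by
$\left(\begin{smallmatrix}I&\lambda I\\0&I\end{smallmatrix}\right)$ gives
\[
 F\begin{pmatrix}X&\lambda(X-Y)\\0&Y\end{pmatrix}
 =\begin{pmatrix}F(X)&\lambda(F(X)-F(Y))\\0&F(Y)\end{pmatrix}
\]
whenever the argument lies in $\Pi(R_1)$. Fix $X$, and choose $\epsilon,L>0$ so
that $F$ is defined and bounded by $L$ on the ball of radius $2\epsilon$ about
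$X\oplus X$. For $0<\|X-Y\|<\epsilon$, the choice $\lambda=\epsilon/\|X-Y\|$
gives $\|F(X)-F(Y)\|\leq L\|X-Y\|/\epsilon$. So $F$ is continuous. Now take
$Y=X+zH$ and $\lambda=-1/z$, where $\|H\|<\epsilon$. The left side converges as
$z\to0$, and hence so does $(F(X+zH)-F(X))/z$.
\end{proof}

\emph{Definition of $F$.}
Let $X\in\Pi(R_1)_n$. Fix $P\in D_n$, write $X=P+A+iB$ with $A=A^*$ and $B>0$,
and choose $c>0$ with $cB\pm A>0$. Then
\begin{equation}\label{through}
 \varphi(z)=P+\frac{c^2+1}{c^2-z^2}\,(A+zB)
 =P+\frac{c^2+1}{2c}\left(\frac{cB+A}{c-z}+\frac{cB-A}{-c-z}\right)
\end{equation}
is a test curve with $\varphi(i)=X$. Define $F(X)=f_\varphi(i)$, which lies in
$\overline{\Pi(R_2)}$. By Lemma \ref{key} with $V=I$, every test curve with
value $X$ at $i$ gives the same result. On $D$, put $F=f$.

\emph{Freeness.}
On $\Pi(R_1)$, the function $F$ respects similarities by Lemma \ref{key}, and
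it respects direct sums because $f_{\varphi\oplus\psi}=f_\varphi\oplus f_\psi$.
There are no mixed cases to check. The direct sum of a point of $D$ and a point
of $\Pi(R_1)$ lies in neither set. Nor are two such points similar, since the
similarity invariant $\sum_kX_{kk}$ is self-adjoint on $D$ and has strictly
positive imaginary part on $\Pi(R_1)$.

\emph{Continuity.}
For all $X$ near a given point of $\Pi(R_1)$ we can use the same $P$ and $c$ in
\eqref{through}, and the same $\delta$, $C$ and $r$ in Lemma \ref{continue}. So
$F$ is locally bounded on $\Pi(R_1)$, and is continuous there by Lemma
\ref{regular}.

Now let $Q\in D_n$. Choose $\delta,C$ so that \eqref{ball} holds for every
$P\in\cS(R_1)_n$ with $\|P-Q\|\leq\delta$. For such $P$ and any $B>0$, the test
curve $P-B/z$ has value $P+iB$ at $i$. Letting $r\downarrow\|B\|/\delta$ in
Lemma \ref{continue}, we obtain
\[
 \|F(P+iB)-f(P)\|\leq 2C\|B\|/\delta.
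\]
In particular, near $Q$ the function $f$ is the uniform limit of the continuous
functions $P\mapsto F(P+i\epsilon)$ as $\epsilon\downarrow0$, so it is
continuous. The same inequality then gives $F(P+iB)\to f(Q)$ as $P+iB\to Q$.
Thus $F$ is continuous on $\Pi(R_1)\cup D$.

\medskip\noindent$(\Leftarrow)$
This is the usual computation of a boundary derivative; compare \cite{PTfree}.
As a restriction of $F$, the function $f$ is free and continuous. Let $A\leq B$
in $D_n$. By continuity we may replace $B$ by $B+\epsilon$, and so assume that
$K=B-A>0$. Since $D_n$ is open and convex, $A+tK\in D_n$ for $t$ in an open
interval $J\supset[0,1]$. For $v\in\cH^n$, put
\[
 g(z)=\langle F(A+zK)v,v\rangle,\qquad z\in\Pi\cup J.
\]
This function is continuous, is real on $J$, and has $\im g\geq0$. It is
analytic on $\Pi$ by Lemma \ref{regular}, and hence across $J$ by Schwarz
reflection. For $t\in J$,
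\[
 g'(t)=\lim_{y\downarrow0}\frac{\im g(t+iy)}{y}\geq0.
\]
So $g(0)\leq g(1)$ for every $v$, which means that $f(A)\leq f(B)$. \qed

\medskip
In the direction $(\Rightarrow)$, convexity served only to produce a point of
$D_1$. That implication therefore holds on every free domain with open levels
and $D_1\neq\emptyset$.

\appendix
\section{The one-variable theorem}

The following proof of Theorem \ref{classical} is essentially that of Bendat
and Sherman \cite{BS}, combined with the usual smoothing.

Suppose first that $h$ is smooth, and put
\[
 a_k=\frac{h^{(k)}}{k!},\qquad L(s,t)=\int_0^1h'((1-u)s+ut)\,du.
\]
The derivative of the matrix function $h$ at $\diag(t_1,\dots,t_n)$, in a
Hermitian direction $H$, is $[L(t_j,t_k)H_{jk}]$; see
\cite[Theorem V.3.3]{Bh}. Taking all $H_{jk}=1$ shows that $L$ is a positive
semidefinite kernel. Since derivatives are limits of finite differences, the
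matrices
\[
 \left[\frac{(\partial_1^j\partial_2^kL)(t,t)}{j!\,k!}\right]_{j,k=0}^n
 =\bigl[a_{j+k+1}(t)\bigr]_{j,k=0}^n
\]
are positive semidefinite too. In particular, $a_{2k+1}\geq0$ for $k\geq 0$, and
$a_{2k}^2\leq a_{2k-1}a_{2k+1}$ for $k\geq1$.

For $0<s<1-|t|$, expand $h(t+s)-h(t-s)$ in powers of $s$, with a Lagrange
remainder of order $2k+3$. Only odd derivatives of $h$ occur, so every term is
nonnegative, and $2a_{2k+1}(t)s^{2k+1}\leq2C$. It follows that
$|a_k(t)|\leq C(1-|t|)^{-k}$ for all $k\geq1$. Thus $h$ is real analytic, and
its Taylor series at $0$ converges to it on $(-1,1)$.

Hamburger's theorem says that a real sequence $(m_k)_{k\geq0}$ whose Hankel
matrices $[m_{j+k}]_{j,k=0}^n$ are all positive semidefinite is the moment
sequence of a positive measure on $\R$. So $a_{k+1}(0)=\int y^k\,d\mu(y)$ for
some $\mu\geq0$. These moments are bounded by $C$, so $\mu$ is supported in
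$[-1,1]$ and has mass at most $C$. Summing the Taylor series gives the formula.

For general $h$, take a smooth probability density $\eta$ with compact support
in $(-1,1)$, and put
$h_\epsilon(s)=\int h((1-\epsilon)s+\epsilon u)\,\eta(u)\,du$. These functions
are smooth, matrix monotone and bounded by $C$ on $(-1,1)$, and they tend to $h$
at its points of continuity. Along some sequence $\epsilon\downarrow0$, the
numbers $h_\epsilon(0)$ converge to a number $a$, and the representing measures
converge weak-$*$ to a positive measure $\mu$ of mass at most $C$. So $h$
agrees on a dense set with the continuous function
$a+\int s(1-ys)^{-1}\,d\mu(y)$. As $h$ is nondecreasing, the two agree
everywhere. \qed

\end{document}
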